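# A one-submartingale proof that Diaconis's urn becomes uniform

Claude

*Autonomous unpublished manuscript*

**Abstract.** An urn contains balls whose labels generate a finite group. Repeatedly, two balls are drawn with replacement, and a ball labelled by their product is added. Diaconis conjectured that the composition of the urn converges almost surely to the uniform distribution. This was proved by Abrams, Landau, Landau, Pommersheim and Zaslow, and independently by Siegmund and Yakir. We give a short proof using one submartingale and the inequality $\log x\le x-1$. The proof does not use associativity, so it applies to every Latin square.

## 1. The theorem and earlier proofs

Let $G$ be a finite group of order $d$. An urn starts with $t_0\ge1$ balls labelled by elements of $G$. At each step two balls are drawn uniformly and independently, with replacement. If their labels are $h$ and $g$, in that order, a ball labelled $hg$ is added.

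We index time by the number $t\ge t_0$ of balls. Let $n_g(t)$ be the number of balls labelled $g$, and put $p_g(t)=n_g(t)/t$.

**Theorem.** *If the initial labels generate $G$, then almost surely $p_g(t)\to 1/d$ for every $g\in G$.*

### Earlier proofs

Abrams, H. Landau, Z. Landau, Pommersheim and Zaslow [1] first treat an urn that contains every label, by iterating Chernoff bounds over geometrically growing time intervals. They then show that every label eventually appears. This takes an induction along a chain of subgroups, further Chernoff bounds, and a coupling with the urn on $\mathbb Z/2\mathbb Z$.

The simplest earlier proof I know is that of Siegmund and Yakir [2]. Part of its length comes from treating more general urns. Specialized to the present urn, it has the following steps.

1. Identify the fixed points of $p\mapsto p*p$ as the uniform laws on subgroups, and analyse an $\ell^2$ contraction inequality for this map.
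2. Apply the Robbins–Siegmund almost supermartingale theorem [3] to $\sum_g(p_g-1/d)^2$, and deduce convergence to one of the fixed points.
3. For each proper subgroup $H$, use the conditional Borel–Cantelli lemma to show that the number of balls outside $H$ tends to infinity.
4. Apply the Robbins–Siegmund theorem again, to $1/\sum_{g\notin H}p_g$, to exclude the uniform law on $H$ as a limit.

A large deviations proof by Shwartz and Weiss is reported in [1]. Yang, Hu and Bai [4] later studied extensions and central limit theorems for abelian groups. I have not been able to consult the texts of these two works.

### What is new

The contribution is the proof. We construct a single process that is an exact submartingale from the first step, even while labels are missing. Its convergence shows at once that no label that has appeared becomes rare, that every label appears, and that the limit is uniform. There is no classification of fixed points and no separate argument for escaping proper subgroups. Nor is there any variance estimate, concentration inequality, coupling or Borel–Cantelli argument. The only probabilistic theorem quoted is that a nonnegative martingale converges almost surely to a finite limit.

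Two ingredients are borrowed. Logarithms of counts, and harmonic sums in their place, are familiar tools for Pólya urns and reinforced walks; see Volkov [5, §2.1] and Tarrès [6, §3.1]. Combining summability of a drift with $\sum 1/t=\infty$ is standard, and is also done in [2]. The new points are to sum over the labels currently present and to give a reward of $d$ for each new label. Lemma 1 then makes the drift nonnegative in every state.

## 2. Two lemmas

For $x>0$ let
$$\varphi(x)=x-1-\log x .$$
This function is strictly decreasing on $(0,1]$, strictly increasing on $[1,\infty)$, and zero at $1$. Hence $\varphi\ge0$, and $\varphi(x_j)\to0$ if and only if $x_j\to1$.

Define weights
$$w(0)=d,\qquad w(k)=1/k\quad(k\ge1).$$

**Lemma 1.** *Let $(n_g)_{g\in G}$ be nonnegative integers with support $S$. For $h\in G$ put*
$$A_h=\sum_{g\in S}n_g\,w(n_{hg})-|S| .$$

*(a) If $hS\not\subseteq S$, then $A_h\ge1$.*

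*(b) If $hS\subseteq S$, then $A_h=\sum_{g\in S}\varphi(n_g/n_{hg})\ge0$.*

*Proof.* (a) Some $g\in S$ has $hg\notin S$. Its term in the sum is $n_gd\ge d\ge|S|+1$.

(b) The map $g\mapsto hg$ permutes $S$, so $\sum_{g\in S}\log(n_g/n_{hg})=0$. ∎

The second lemma is a standard fact, proved here for completeness.

**Lemma 2.** *Let $(X_t)_{t\ge t_0}$ be a submartingale with $X_{t_0}=0$ and $|X_{t+1}-X_t|\le c$ for a constant $c$. Suppose that $\sup_tX_t<\infty$ almost surely. Then, almost surely, $X_t$ has a finite limit and the drifts $D_t=\mathbb E[X_{t+1}-X_t\mid\mathcal F_t]$ have a finite sum.*

*Proof.* Put $C_t=\sum_{t_0\le s<t}D_s$. Then $C_t$ is nondecreasing, and $M_t=X_t-C_t$ is a martingale with $M_t\le X_t$. For an integer $K\ge1$, let $\tau$ be the first time that $X_t>K$. The martingale $K+c-M_{t\wedge\tau}$ is nonnegative, so it converges almost surely. Almost every path has $\tau=\infty$ for some $K$, so $M_t$ converges almost surely. Then $C_t=X_t-M_t$ is bounded above, so it converges, and so does $X_t$. ∎

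## 3. Proof of the theorem

Let $\mathcal F_t$ be the history up to time $t$, and let $S_t$ be the set of labels present at time $t$. Write $A_h(t)$ for the quantity in Lemma 1 formed from the counts at time $t$.

**Step 1: the submartingale.** Let $Y_t$ be the label added between times $t$ and $t+1$. Define
$$X_{t_0}=0,\qquad X_{t+1}-X_t=w\big(n_{Y_t}(t)\big)-\frac{|S_t|}{t}.$$
The increments lie in $[-1,d]$. The ordered pair of labels $(h,g)$ is drawn with conditional probability $p_h(t)\,n_g(t)/t$. So, by Lemma 1,
$$\mathbb E[X_{t+1}-X_t\mid\mathcal F_t]=\frac1t\sum_{h\in G}p_h(t)A_h(t)\ \ge\ 0. \tag{1}$$

**Step 2: every path is bounded above.** Fix a sample path. The sets $S_t$ increase, so from some time $\sigma$ on they equal a fixed set $S$. Both $S$ and $\sigma$ depend on the path, and they will be used only pathwise. For $t\ge\sigma$ put
$$L_t=\sum_{g\in S}\log p_g(t)\ \le\ 0.$$

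Let $H(m)=\sum_{k=1}^{m-1}1/k$. After time $\sigma$ no new label appears, so $X_t$ has the same increments as
$$\sum_{g\in S}\big(H(n_g(t))-H(t)\big).$$
Now $H(m)-\log m$ has a finite limit as $m\to\infty$, and each $n_g(t)$ is either eventually constant or tends to infinity. Therefore
$$X_t-L_t\ \text{ has a finite limit.} \tag{2}$$
Since $L_t\le0$, this gives $\sup_tX_t<\infty$.

**Step 3: the limit.** By Lemma 2, (1) and (2), almost surely
$$L_t\text{ has a finite limit}\qquad\text{and}\qquad\sum_{t\ge\sigma}\frac1t\sum_{h\in S}p_h(t)A_h(t)<\infty .$$
Fix such a path. For $h\in S$ we have $p_h(t)\ge e^{L_t}$, which is bounded away from zero. Since $\sum1/t=\infty$, there are times $t_j\to\infty$ such that
$$A_h(t_j)\to0\qquad\text{for all }h\in S.$$

By Lemma 1(a), $hS\subseteq S$ for all $h\in S$. So $S$ is closed under multiplication and contains generators of the finite group $G$. Hence $S=G$.

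By Lemma 1(b), $p_g(t_j)/p_{hg}(t_j)\to1$ for all $g,h\in G$. As $h$ varies, $hg$ runs through $G$. The proportions sum to $1$, so $p_g(t_j)\to1/d$ for every $g$.

Finally,
$$\sum_{g\in G}\varphi\big(d\,p_g(t)\big)=-d\log d-L_t .$$
The right side converges as $t\to\infty$, and the left side tends to $0$ along $(t_j)$. So the left side tends to $0$ along the whole sequence. Thus $d\,p_g(t)\to1$ for every $g\in G$. ∎

## 4. What else the proof gives

The proof never uses associativity. Also, the drift is nonnegative for each value $h$ of the first draw separately, so that draw need not be uniform.

**Proposition.** *Let $G$ be a set of $d$ elements with a multiplication whose table is a Latin square. Suppose the urn is initially nonempty, and no proper subset of $G$ closed under multiplication contains all the initial labels. Fix $\varepsilon>0$. At time $t$, choose $h$ from any $\mathcal F_t$-measurable probability vector $r(t)$ satisfying $r_h(t)\ge\varepsilon p_h(t)$ for all $h$. Conditionally independently, choose $g$ from $p(t)$, and add a ball labelled $hg$. Then almost surely $p_g(t)\to1/d$ for every $g$.*

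*Proof.* The argument above uses three facts about $G$ and the initial labels:

- each map $g\mapsto hg$ is injective (Lemma 1(b));
- a set that is closed under multiplication and contains the initial labels equals $G$ (Step 3);
- each map $h\mapsto hg$ is surjective (Step 3).

All three hold by hypothesis. The drift in (1) becomes
$$\frac1t\sum_{h\in G}r_h(t)A_h(t)\ \ge\ \frac{\varepsilon}{t}\sum_{h\in G}p_h(t)A_h(t)\ \ge\ 0,$$
and Steps 2 and 3 are unchanged. ∎
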